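\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A converse of the Bonnet--Myers theorem\\ for Hamiltonian systems}
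\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that a closed manifold of dimension at least six carries a Hamiltonian whose unweighted Ricci curvature is positive on an energy level if and only if its fundamental group is finite. We first construct on each such manifold a Riemannian metric all of whose geodesics have conjugate points. We then convert conjugate points into positive Ricci curvature by deforming the Hamiltonian.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this article is to determine which closed manifolds carry a Hamiltonian of positive Ricci curvature. Agrachev and Gamkrelidze \cite{AG} attached a curvature operator to a fiber-wise convex Hamiltonian $\bH$ on $T^*M$. Building on Lee's Riccati equation \cite{Le}, Ohta \cite{Oh} showed that its trace $\Ric^{\bH}$ and the weighted versions of it govern a Bochner--Weitzenb\"ock formula and a Laplacian comparison theorem. In that comparison theorem the curvature is bounded below on one energy level $\{\bH=c\}$. By the Bonnet--Myers type theorem of \cite{AG}, positivity of $\Ric^{\bH}$ on one level forces $\pi_1(M)$ to be finite. We ask what else it forces.

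For Riemannian Hamiltonians it forces much more. The $\hat A$-genus and the $\alpha$-invariant of a spin manifold must vanish (\cite{Lic}, \cite{Hi}), and $\pi_1(M)$ is generated by a number of elements bounded in terms of $\dim M$ (\cite{KW}). The weighted Ricci curvature is known to be more flexible. Reiser and Tripaldi \cite{RT} constructed weighted metrics of positive Bakry--\'Emery curvature on all closed simply connected spin $5$-manifolds, and Li \cite{Li} did so on all homotopy spheres of dimension at least seven. These are, to our knowledge, the closest earlier existence results.

We prove that, for general Hamiltonians, the Bonnet--Myers theorem gives the only obstruction, and that no weight is needed. For a closed connected manifold $M$ of dimension $n\neq4,5$, the following are equivalent (Theorem~\ref{th:main}):
\begin{enumerate}[(I)]
\item $\pi_1(M)$ is finite;
\item $M$ has a Riemannian metric all of whose geodesics have conjugate points;
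\item $M$ has a Hamiltonian with $\Ric^{\bH}>0$ on $\{\bH=c\}$ for some $c>0$.
\end{enumerate}
In particular, every finite group occurs in every dimension $n\ge6$. In dimensions four and five we obtain (II) and (III) for all manifolds having a handle decomposition without $1$-handles.

The proof consists of three independent parts. A non-homogeneous Hamiltonian may run along the geodesics of a Finsler metric at an arbitrary speed. Hence (III) holds as soon as the scalar equation $(n-1)\psi''+\Ric\cdot\psi=0$ oscillates along every geodesic (Proposition~\ref{pr:H}). This is much stronger than the existence of conjugate points, because a conjugate point may come from a single direction. The second part closes this gap by perturbing the metric (Theorem~\ref{th:up}). It borrows the topological towers of Bonatti and Crovisier \cite{BC} and the logarithmic cut-off familiar from local flexibility (see \cite{BH}).

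The third part proves (II). Handles of index at least two can be attached along a convex boundary, somewhat as in the mean convex surgery of Lawson and Michelsohn \cite{LM}. The difficulty lies in the $1$-handles. To deal with them, we regard Milnor's join $\Gamma*\Gamma*\Gamma$ (\cite{Mi1}) of $\Gamma=\pi_1(M)$ as a positively curved $2$-complex. We thicken its quotient, in a dimension independent of $\Gamma$, without losing the conjugate points (Theorem~\ref{th:core}).

Our Hamiltonians are not homogeneous, and we control the curvature only on the given level. We make no claim about Finsler metrics of positive Ricci curvature.

\section{Preliminaries}

Let $M$ be a closed connected smooth manifold of dimension $n\ge2$, and put $m:=n-1$. We write $\nabla^2$ for the Riemannian Hessian.

\subsection{Hamiltonians}

As in \cite[\S2]{Oh}, a \emph{Hamiltonian} is the Legendre transform of a non-negative super-linear $C^1$-Lagrangian which vanishes on the zero section and is smooth and fiber-wise strongly convex elsewhere. For $c>0$, the fibers of $\Sigma=\{\bH=c\}$ are strongly convex and surround the origin. Thus $\Sigma$ is the unit cosphere bundle $\{F^*=1\}$ of a possibly non-reversible Finsler metric $F$. The Hamiltonian flow on $\Sigma$ is a reparametrization of the geodesic flow $\Phi_t$ of $F$. We identify $F$ with $\Sigma$, and measure the closeness of metrics by that of these hypersurfaces.

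For a curve $A(t)$ of positive-definite matrices, set
\[ \cR(A):=\frac12(\log\det A)''-\frac14\tr\big[(A^{-1}A')^2\big]. \]
This is unchanged under $A\mapsto NAN^{\sT}$ for a constant invertible matrix $N$. Let $u$ be a smooth local solution of $\bH(du)=c$. Along an integral curve of the vector field $\sum_i\bH_{\alpha_i}(du)\del_{x^i}$ we have the Riccati equation (\cite[\S4.3]{Oh})
\begin{equation}\label{eq:Ricc}
(\tr\Hess^{\bH}u)'+\|\Hess^{\bH}u\|^2+\Ric^{\bH}(du)=0 .
\end{equation}
Choose coordinates in which this vector field is constant, and put $A:=(\bH_{\alpha_i\alpha_j}(du))$. The coordinate expression in \cite[\S4.1]{Oh} then reads $\Hess^{\bH}u=-\frac12A^{-1}A'$. Hence
\begin{equation}\label{eq:RA}
\Ric^{\bH}(du)=\cR(A).
\end{equation}

\subsection{Reduced curvature}

Let $S$ be a defining function of $\Sigma$ which increases outward. Take a local solution of $S(du)=0$, and coordinates with $\sum_iS_{\alpha_i}(du)\del_{x^i}=\del_{x^1}$. The $(m\times m)$-matrix $\bar A:=(S_{\alpha_i\alpha_j}(du))_{i,j\ge2}$ is positive-definite. We put $\rho_S:=\cR(\bar A)$, differentiating in $x^1$. This is the Ricci curvature reduced to the energy level (compare \cite{ACZ}). For $S=F^*-1$ it is the usual Ricci curvature of $F$.

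\begin{lemma}\label{lm:red}
\begin{enumerate}[{\rm(i)}]
\item As $\Lambda\to\infty$, the function $\Lambda^{-2}\Ric^{\exp(\Lambda S)}$ converges to $\rho_S$ uniformly on $\Sigma$. In particular, $\rho_S$ is a well-defined function on $\Sigma$.
\item For $\phi>0$ we have $\rho_{\phi^2S}=\phi^3(m\phi''+\rho_S\phi)$, where primes denote derivatives along the flow of $S$.
\item Suppose that $S=p_t+h(t,x,p)-1$ in coordinates $(t,x)\in\R\times\R^m$ with dual coordinates $(p_t,p)$. Along an orbit put $A=h_{pp}$, $B=h_{px}$ and $C=h_{xx}$. Then
\begin{equation}\label{eq:rho}
\rho_S=\tr(AC)-\tr B'+\frac12(\log\det A)''-\frac14\tr\Big[\big(A^{-1}(A'-BA-AB^{\sT})\big)^2\Big].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $\Sigma$, the flow of $\exp(\Lambda S)$ is $\Lambda$ times as fast as that of $S$, and the fiber Hessian is $\Lambda(S_{\alpha\alpha}+\Lambda\,\del_{x^1}\otimes\del_{x^1})$. After a constant rescaling of rows and columns, this matrix converges smoothly to $1\oplus\bar A$. Now use \eqref{eq:RA}.

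(ii) The new time $\tau$ satisfies $dx^1/d\tau=\phi^2$, and $\bar A$ is replaced by $\phi^2\bar A$. Substitution shows that $\cR(\bar A)$ becomes $\phi^4\cR(\bar A)$ plus $m/2$ times the Schwarzian derivative of $x^1(\tau)$. That derivative is $2\phi^3\phi''$.

(iii) Put $P=u_{xx}$, so that $P'=-C-PB-B^{\sT}P-PAP$. Then $\bar A=X^{-1}A(X^{-1})^{\sT}$, where $X'=(B+AP)X$. Choosing $u$ with $P=0$ at the given time yields \eqref{eq:rho}.
\end{proof}

\subsection{Stable geodesics}

\begin{definition}[Stability]
A geodesic arc is \emph{unstable} if the second variation with fixed endpoints takes a negative value, that is, if its interior contains a pair of conjugate points. It is \emph{Ricci-unstable} if
\[ \int(m\psi'^2-\rho_S\psi^2)\,dt<0 \]
for some function $\psi$ vanishing at the endpoints, where $t$ is the time of the flow of $S$. A geodesic defined on $\R$ is \emph{stable} (resp.\ \emph{Ricci-stable}) if none of its arcs is unstable (resp.\ Ricci-unstable).
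\end{definition}

By Lemma~\ref{lm:red}(ii), the integral is unchanged when $(S,\psi)$ is replaced by $(\phi^2S,\psi/\phi)$. So Ricci-instability does not depend on $S$. Both kinds of instability are open conditions. Hence, if there is no stable geodesic, then there is $T$ such that all arcs of length $T$ are unstable.

Along an embedded arc or a closed orbit in $\Sigma$, we use tubular coordinates $(t,x)$ in which the geodesic is $x=0$ and its covector is $dt$. For a closed orbit, $x$ takes values in a Euclidean vector bundle over the circle. With $\zeta=(x,p)$, the hypersurface is given near the orbit by
\begin{equation}\label{eq:graph}
p_t=1-h(t,\zeta),\qquad h=q_0(t,\zeta)+O(|\zeta|^3),\qquad h_{pp}>0,
\end{equation}
where $q_0$ is quadratic in $\zeta$. The geodesics are the orbits of the time-dependent Hamiltonian $h$. A $C^1$-small local change of $h$ which keeps $h_{pp}>0$ defines a new Finsler metric.

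\section{Ricci curvature on an energy level}

\begin{proposition}[Bonnet--Myers theorem, \cite{AG}]\label{pr:Myers}
If $\Ric^{\bH}>0$ on $\{\bH=c\}$, then the associated Finsler metric has no stable geodesic, and $\pi_1(M)$ is finite.
\end{proposition}

\begin{proof}
Along a stable geodesic, the geodesics issuing from one of its points define a smooth solution of $\bH(du)=c$ along the whole forward ray. By \eqref{eq:Ricc}, the function $D=\tr\Hess^{\bH}u$ satisfies $D'\le-D^2/n-K$ for some $K>0$. So it blows up in finite time, which is absurd. Minimizing arcs in the universal cover therefore have bounded length.
\end{proof}

\begin{proposition}[Choice of the speed]\label{pr:H}
If $F$ has no Ricci-stable geodesic, then there is a smooth Hamiltonian with $\{\bH=1\}=\Sigma$ and $\Ric^{\bH}>0$ on $\Sigma$.
\end{proposition}

\begin{proof}
Put $\rho:=\rho_{F^*-1}$ and fix $\alpha\in\Sigma$. On a sufficiently long interval around $0$, the first Dirichlet eigenfunction $\psi_0\ge0$ satisfies $m\psi_0''+\rho(\Phi_t\alpha)\psi_0=3\delta\psi_0$ with $\delta>0$. Extend it by zero and mollify. This gives $\psi\ge0$ of compact support with $\psi(0)>0$ and $m\psi''+\rho(\Phi_t\alpha)\psi\ge2\delta\psi$. Let $\chi\ge0$ be a bump function on $\Sigma$ supported very close to $\alpha$, and set
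\[ \phi_\alpha:=\int\psi(t)\,\chi\circ\Phi_{-t}\,dt. \]
Then $\phi_\alpha(\alpha)>0$ and $m\phi_\alpha''+\rho\phi_\alpha\ge\delta\phi_\alpha$. A finite sum $\phi$ of such functions is positive and satisfies $m\phi''+\rho\phi>0$.

Extend $\phi$ to be $0$-homogeneous, and put $S:=\phi^2(F^*-1)$. By Lemma~\ref{lm:red}, the Ricci curvature of $e^{\Lambda S}$ is positive on $\Sigma$ for large $\Lambda$. Moreover, $e^{\Lambda S}$ is fiber-wise strongly convex on a shell $|F^*-1|\le\sigma$ independent of $\Lambda$. Choose a Riemannian norm with $|\cdot|\le F^*$. On the shell, let $\bH$ be a regularized maximum of
\[ \tfrac14|\cdot|^2,\qquad e^{\Lambda S},\qquad C\big((F^*)^2-(1+\sigma/2)^2\big). \]
Choose $\Lambda$ and then $C$ large. The three functions then dominate near the inner boundary, near $\Sigma$, and near the outer boundary, respectively. Extend $\bH$ by the first function inside the shell and by the third outside.
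\end{proof}

\section{From conjugate points to Ricci curvature}

\begin{theorem}\label{th:up}
Let $n\ge3$. If $M$ has a Finsler metric without stable geodesics, then it has one without Ricci-stable geodesics.
\end{theorem}

\subsection{Flow boxes}

We begin with a local statement. The idea is that a single first integral is, to first order, a function of position at both of two conjugate times. So we can insert two rapidly oscillating potentials which are out of phase, and every orbit meets a strongly convex part of one of them.

\begin{lemma}\label{lm:box}
Suppose that the arc $\Phi_{[0,T]}(\alpha)$ is embedded in $\Sigma$ and unstable. Then $\alpha$ has a neighborhood $U$ with the following property. Let $D\subset U$ be compact, and let $O$ be a neighborhood of $\Phi_{[0,T]}(D)$. Then there are a neighborhood $D'$ of $D$ and metrics converging to $F$ in $C^1$, equal to $F$ on $D'$ and outside $O$, for which every orbit starting in $D'$ runs through a Ricci-unstable arc before leaving $O$.
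\end{lemma}

\begin{proof}
Use \eqref{eq:graph}, and let $\varphi_t$ be the flow of $h$. There are $0<c_1<c_2<T$ and a nonzero solution $Z$ of the linearized equation whose $x$-component vanishes at $c_1$ and $c_2$. Let $\ell(t,\zeta)$ be the symplectic product of $Z(0)$ and $\varphi_t^{-1}(\zeta)$. This is a first integral. At $(c_i,0)$ we have $\ell_p=0$ and $a_i:=\langle h_{pp}\ell_x,\ell_x\rangle>0$.

Fix test functions $\psi_1,\psi_2$ with disjoint supports in $(0,T)$ and $\psi_i(c_i)=1$. Let $\beta_i$ be a standard mollifier of width $\tau$ centered at $c_i$. For a constant $\kappa$, consider the quadratic Hamiltonian
\begin{equation}\label{eq:model}
q_0+\tfrac12\kappa\beta_i(t)\big(d\ell_{(t,0)}(\zeta)\big)^2.
\end{equation}
On the support of $\beta_i$ we have $\ell_p=O(\tau)$. Thus $A$ changes by $O(\tau)$, both $A'$ and $B$ change by $O(1)$, and $C$ changes by $\kappa\beta_i\ell_x\otimes\ell_x$. Integrate \eqref{eq:rho} against $\psi_i^2$, and integrate the terms $\tr B'$ and $(\log\det A)''$ by parts. We find that the change of $\int\rho\psi_i^2$ tends to $\kappa a_i$ as $\tau\to0$, locally uniformly in $\kappa$.

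Choose $\kappa_0$ so large that $\kappa_0a_i>\int(m\psi_i'^2-\rho\psi_i^2)$ for the unperturbed arc and $i=1,2$. Choose periodic functions $V_1,V_2$ on $\R$ with $\max\{V_1'',V_2''\}\ge\kappa_0$ everywhere. Fix $\tau$ so small that $\psi_i$ exhibits the Ricci-instability of \eqref{eq:model} for all $\kappa\in[\kappa_0,\max V_i'']$. Now replace $h$ by
\[ h+\chi(\varphi_t^{-1}\zeta)\sum_{i=1}^2\beta_i(t)\,\ve^2V_i(\ell/\ve), \]
where the cut-off $\chi$ equals $1$ near the orbits through $D$ and is supported close to them.

This is a $C^1$-perturbation of size $O(\ve)$. If $U$ is small compared with $\tau$, it changes $h_{pp}$ by $O(\tau)+O(\ve)$. So convexity is preserved, provided that $\tau$ was chosen small enough. For small $\ve$, the orbits starting near $D$ stay in $\{\chi=1\}$, where $\ell$ is still conserved. Hence $\kappa_i:=V_i''(\ell/\ve)$ is constant along each of them, and $\kappa_i\ge\kappa_0$ for some $i$. On the support of $\psi_i$, the coefficients $A,B,C$ along the orbit are $C^2$-close in $t$ to those of \eqref{eq:model} with $\kappa=\kappa_i$, provided that $U$ and $\ve$ are small. This proves the lemma.
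\end{proof}

\subsection{Short closed geodesics}

A closed geodesic need not contain an embedded unstable arc. For a prime closed geodesic $\gamma$ which is not stable, let $\nu(\gamma)$ be the least number of periods that contain an unstable arc. We call $\gamma$ \emph{bad} if $\nu(\gamma)\ge2$ and $\gamma$ is Ricci-stable.

By a \emph{periodic system} we mean a quadratic Hamiltonian $q$ with $q_{pp}>0$, or the corresponding quadratic Lagrangian, on a vector bundle of rank $m$ over $\R/\Z$. It is \emph{nondegenerate} if it has no nonzero $1$-periodic solution.

\begin{lemma}\label{lm:lin}
Let $m\ge2$, and let $q_0$ be a nondegenerate periodic system which is unstable on $[0,\nu]$ for an integer $\nu\ge2$. Then there is a smooth path $(q_s)_{s\in[0,1]}$ of nondegenerate periodic systems, all unstable on $[0,\nu]$, such that $q_1$ either is unstable on an interval of length $1$ or has a Ricci-unstable arc.
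\end{lemma}

\begin{proof}
If the action is not positive-definite on fields vanishing at $0$ and $1$, it suffices to add a small potential $\ve|x|^2$. So assume that it is positive-definite. Then the action of the broken solution with values $\xi_i$ at the integers, where $\xi_0=\xi_\nu=0$, has the form
\begin{equation}\label{eq:disc}
\sum_i\Big\{\frac12\langle P\xi_i,\xi_i\rangle+\langle b\xi_i,\xi_i-\xi_{i+1}\rangle\Big\}.
\end{equation}
Here $P$ is symmetric and $b$ is invertible. Nondegeneracy means $\det P\ne0$. Instability on $[0,\nu]$ means that \eqref{eq:disc} is negative for some $\xi$. We first deform $(P,b)$.

Suppose that $P$ is not positive-definite, and take $e$ with $\langle P^{-1}e,e\rangle<0$. Then $P-\kappa\,e\otimes e$ is invertible for all $\kappa\ge0$. This corresponds to adding the potential $\frac\kappa2\langle e,x\rangle^2\delta_0(t)$, which for large $\kappa$ makes $[-1/2,1/2]$ unstable.

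Suppose that $P>0$. We may shrink $P$ to an arbitrarily small multiple of itself. So it suffices to move $b$ in $GL_m$ in such a way that
\[ \mathcal Q_b(\xi):=\sum_i\langle b\xi_i,\xi_i-\xi_{i+1}\rangle \]
is always negative for some $\xi$. Write the singular value decomposition $b=\sum_j\sigma_j f_j\otimes e_j$. Since $\mathcal Q_b(\xi)$ is linear in $b$, one term, say the first, contributes negatively. As $\mathcal Q_{e_1\otimes e_1}\ge0$, we have $f_1\ne e_1$. Increase $\sigma_1$ until $\langle bu,u\rangle<0$ for $u=e_1-f_1$. From now on we use the sequence whose only nonzero term is $\xi_1=u$. By block triangular decomposition, $b$ can be joined inside $\{b\in GL_m:\langle bu,u\rangle<0\}$ to
\[ O=\diag(-1,\pm1,1,\dots,1), \]
written in an orthonormal basis which starts with $u/|u|$.

Let $\cL^*=\frac12|x'|^2-\frac12\langle Rx,x\rangle$ on $[0,1]$, with the ends glued by $O$. Here $R=\omega^2$ with $\omega=3\pi/4$ on the $(-1)$-eigenspace of $O$, and $R=-\mu^2$ on its complement. We take $\mu>0$ so small that $\tr R>0$. Then $\cL^*$ has Ricci-unstable arcs. Its data $(P^*,b^*)$ are diagonal, with entries
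\[ \Big(2\omega\cot\frac\omega2,\ -\frac{\omega}{\sin\omega}\Big)\qquad\text{and}\qquad\Big(2\mu\tanh\frac\mu2,\ \frac{\mu}{\sinh\mu}\Big) \]
on the two eigenspaces. Thus $P^*>0$, and $\frac12P^*+b^*=\omega\cot\omega<0$ in the direction $u$. We move $O$ linearly to $b^*$, and then move the small $P$ linearly to $P^*$.

It remains to realize the path $(P_s,b_s)$. On $[0,1]$, take the linear interpolation between the original Lagrangian and $\cL^*$; in the first case, keep the original one. These Lagrangians are positive-definite under Dirichlet conditions. There is a unique matrix gluing the ends which produces $b_s$. Adding a total derivative $(t\langle B_sx,x\rangle)'$ then produces $P_s$. The resulting bundles form a continuous family, so we may identify them with the original bundle. The coefficients are bounded and smooth apart from a jump at $t=0$. There is no jump for $s=0$, nor for $s=1$ in the second case. Nondegeneracy and instability persist when the coefficients are mollified, which gives the required smooth path.
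\end{proof}

A metric is \emph{bumpy} if all its closed geodesics, including the iterated ones, are nondegenerate. Bumpy metrics are $C^\infty$-dense (\cite{Ro}, \cite{RaT}). They have finitely many closed geodesics below any given length.

\begin{lemma}\label{lm:bad}
Under the hypothesis of Theorem~\ref{th:up}, there is a bumpy metric with neither stable geodesics nor bad closed geodesics.
\end{lemma}

\begin{proof}
Say that a metric has property $(\mathrm P_\nu)$ if it has no stable geodesic, and all its bad closed geodesics satisfy $\nu(\gamma)\le\nu$. This property is open in the $C^\infty$-topology. Indeed, bad geodesics of nearby metrics have bounded length, and so subconverge to a cover of a closed geodesic. The limit is Ricci-stable, and its $\nu$ is at least as large. The given metric has $(\mathrm P_\nu)$ for some $\nu$. It therefore suffices to pass from a bumpy metric with $(\mathrm P_\nu)$, $\nu\ge2$, to some metric with $(\mathrm P_{\nu-1})$.

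There are finitely many bad geodesics. Near each of them, use \eqref{eq:graph} with the period normalized to $1$, and take the path from Lemma~\ref{lm:lin}. Replace $h$ by
\[ h_\ve:=h+q_{s(\zeta)}-q_0,\qquad s(\zeta):=\sigma\Big(\frac{\log|\zeta|}{\log\ve}\Big), \]
where $\sigma=0$ on $(-\infty,1]$ and $\sigma=1$ on $[2,\infty)$. We have $|\zeta||\nabla s|+|\zeta|^2|\nabla^2s|=O(1/|\log\ve|)$. So, on $|\zeta|=O(\ve)$, the Hessian of $h_\ve$ is that of $q_{s(\zeta)}$ up to $o(1)$, and its gradient is that of $q_{s(\zeta)}$ up to $o(|\zeta|)$. In particular $h_\ve$ is convex in $p$.

Along an orbit, $\log|\zeta|$ changes at a bounded rate. Consider a sequence of orbits meeting the tube $\{|\zeta|\le\ve\}$, with $\ve\to0$. Along a subsequence, their linearized equations converge locally uniformly to that of a single $q_s$. If $\zeta\ne0$, then $\zeta(t)/|\zeta(0)|$ converges to a nonzero solution of $q_s$.

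Thus, for small $\ve$, every orbit meeting a tube is unstable on an arc which makes $\nu$ turns around it. Such an orbit can be bad only if it closes up after a bounded number $j$ of turns. The central orbit is not bad, by the choice of $q_1$. For the other orbits, nondegeneracy of $q_s$ gives $j\ge2$, and hence $\nu(\gamma)\le\lceil\nu/2\rceil\le\nu-1$. Orbits missing all the tubes are old geodesics, and are neither stable nor bad.
\end{proof}

\subsection{Towers}

A \emph{section} is a compact subset of a hypersurface transverse to the flow. Its interior and boundary are taken in that hypersurface. Put $d:=2m=\dim\Sigma-1$. The next lemma is a version for flows of the towers in \cite{BC}.

\begin{lemma}\label{lm:tower}
Let $T>0$ and $L:=(d+1)^2(2T+1)$. Let $D_0$ be a section whose interior meets every closed orbit of period at most $L$, and whose boundary meets none. Let $\cN$ be the union of the orbits which miss the interior of $D_0$. Given $\delta>0$, after an arbitrarily small enlargement of $D_0$, there are sections $D_1,\dots,D_l$ with the following properties:
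\begin{enumerate}[{\rm(i)}]
\item each $D_i$ with $i\ge1$ lies in the $\delta$-ball around a point of $\cN$;
\item every orbit meets $D_0\cup\dots\cup D_l$;
\item $\Phi_t(D_i)\cap D_j=\emptyset$ for $i\ge1$, $j\ge0$ and $|t|\le T$, unless $i=j$ and $t=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finitely many small transverse discs centered on the compact set $\cN$, such that every orbit in $\cN$ meets one of them. We take them so small that none returns to itself within time $L$, and that their images under $\Phi_t$, $0\le t\le L$, have diameter less than $\delta/2$. We treat the discs one at a time. Let $D$ be the union of the sections constructed so far, and let $B$ be the next disc.

Cover $\del D$ by finitely many tiny transverse balls, none of which returns to itself within time $L$, and add them to the sections. Properties (i) and (iii) survive. For almost every choice of the radii, no orbit meets $d+1$ different boundary spheres. Indeed, the exceptional $(d+1)$-tuples of radii lie in countably many smooth images of $d$-manifolds. Thus every arc of length $L$ meets $\del D$ at most $d$ times.

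Let $Y$ be the compact set of $\alpha\in B$ such that $\Phi_{[0,L]}(\alpha)$ misses the interior of $D$. Divide $[0,L]$ into $d+1$ zones, each containing $d+1$ disjoint closed intervals of length $2T$ in its interior. For $\alpha\in Y$, every zone contains an interval during which the orbit of $\alpha$ misses $D$. The same interval works for all nearby points.

Since $\dim B=d$, we can cover $Y$ by finitely many arbitrarily small compact sets $C\subset B$ which fall into $d+1$ classes, each class consisting of disjoint sets. For $C$ in the $j$-th class, let $t_C$ be the midpoint of an interval in the $j$-th zone which works for all of $C$. Add the sections $\Phi_{t_C}(C)$. Property (iii) holds by the choice of the intervals, and because $B$ does not return to itself within time $L$. Every orbit through $B$ now meets a section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:up}]
Take the metric from Lemma~\ref{lm:bad}. Choose $T$ such that all arcs of length $T$ are unstable. The closed geodesics with $\nu(\gamma)\ge2$ have period at most $T$, so there are finitely many of them. Enlarging $T$, we may assume that each has a Ricci-unstable arc of length $T$. Let $L$ be as in Lemma~\ref{lm:tower}.

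On each closed orbit of period at most $L$, choose the initial point of an arc of length at most $T$ which is either Ricci-unstable, or embedded and unstable. Let $D_0$ be the union of small transverse discs at these points. We take the discs so small that their flow-outs for time $T$ are mutually disjoint. In the first case, we also require all arcs issuing from a neighborhood of the disc to be Ricci-unstable. In the second, we require the disc to lie in the neighborhood given by Lemma~\ref{lm:box}.

Lemma~\ref{lm:box} applies, with length $T$, at every point of the compact set $\cN$. Hence, for small $\delta$, it applies to each of the sections $D_1,\dots,D_l$ of Lemma~\ref{lm:tower}. By (iii), all the flow-outs have disjoint neighborhoods. Perturb the metric in each of them by Lemma~\ref{lm:box}, leaving alone those of the discs of the first kind.

Every orbit which passes through a fixed neighborhood of $\bigcup_iD_i$ then has a Ricci-unstable arc. By (ii) and compactness, every orbit of $\Phi_t$ enters this neighborhood within a bounded time. The perturbations are arbitrarily $C^1$-small, so the same holds for the new flow.
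\end{proof}

\section{Metrics without stable geodesics}

We call a compact Riemannian manifold $W$ \emph{admissible} if its boundary is strictly convex or empty, and no geodesic $\R\to W$ is stable. A Euclidean ball is admissible.

\subsection{Attaching handles}

\begin{proposition}\label{pr:handle}
If $W^n$ has an admissible metric, then so does every manifold obtained from $W$ by attaching a handle of index $k\ge2$.
\end{proposition}

\begin{proof}
Put $l:=n-k$. Choose a metric $h$ on $\del W$ which, near the attaching sphere, is the product of a round $\Sph^{k-1}$ and a Euclidean ball with coordinate $y\in\R^l$. Extend the metric of $W$ over $\del W\times[0,\infty)$ as $dt^2+g_t$, with $\del_tg_t>0$. After multiplying $h$ by a large constant, we can arrange that $g_t=e^{2t}h$ for $t\ge t_0$. With $z=e^{-t}$, the metric there is $z^{-2}(dz^2+h)$.

Choose a function $0\le\psi<e^{-2t_0}$ on $\del W$ with $\nabla^2\psi>-2h$, which equals $|y|^2$ near the attaching sphere and is positive elsewhere. A suitable radial function of $y$, constant outside a small ball, will do. Keep only the region $z^2\ge\psi$. By the formula for conformal changes, its second fundamental form is a positive multiple of $\nabla^2\psi+2h$. So the region is strictly convex.

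For small $z$ the region is $|y|\le z$. Put $z=e^{-s}/\cosh\varrho$ and $|y|=e^{-s}\tanh\varrho$. In these coordinates the metric becomes
\begin{equation}\label{eq:warp}
g_{\mathbb H^l}+\cosh^2\varrho\,\big(ds^2+b(s)^2g_{\Sph^{k-1}}\big),\qquad\sinh\varrho\le1,
\end{equation}
where $\varrho$ is the distance from the origin of the hyperbolic space $\mathbb H^l$, and $b$ is a multiple of $e^s$. Modify $b$ for large $s$, so that $b'>0$ for $s<s_1$, and so that $\{s\ge s_1\}$ is a closed round hemisphere for the metric $ds^2+b^2g_{\Sph^{k-1}}$. This attaches the handle. The boundary $\sinh\varrho=1$ remains strictly convex.

The function $e^t=e^s\cosh\varrho$ is strictly convex outside $W\cup\{s\ge s_1\}$. Indeed, for \eqref{eq:warp} its Hessian is
\[ e^t\Big\{g_{\mathbb H^l}+\cosh^2\varrho\,ds^2+(bb'+b^2\sinh^2\varrho)\,g_{\Sph^{k-1}}\Big\}. \]
Extended by $1$ on $W$, it is bounded and convex along every complete geodesic missing $\{s\ge s_1\}$. Such a geodesic therefore lies in $W$, and is not stable.

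Now consider a complete geodesic meeting $\{s\ge s_1\}$. Its projection $c$ to the second factor of \eqref{eq:warp} is a reparametrized geodesic, and $\cosh^2\varrho\,|c'|$ is constant. This constant is not zero, since geodesics of $\mathbb H^l$ leave the ball. So $c$ runs through half a great circle in the hemisphere. Since $k\ge2$, the endpoints of this half circle are conjugate. Varying $c$ through geodesics of the same speed, with the $\mathbb H^l$-component fixed, shows that they are conjugate for \eqref{eq:warp} as well.
\end{proof}

The rest of this section is devoted to the following result.

\begin{theorem}\label{th:core}
Let $n\ge6$, and let $\Gamma=\pi_1(M)$ be finite. Then $M$ contains a compact domain $W$ which is built from handles of index at most two, has an admissible metric, and induces an isomorphism $\pi_1(W)\to\pi_1(M)$.
\end{theorem}

We may assume that $N:=|\Gamma|\ge2$. The metric will be the Jacobi metric $2(1-V)g$ of a Lagrangian $\frac12|\gamma'|_g^2-V$, whose geodesics are the orbits of energy $1$. We have
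\[ \tfrac12|\gamma'|^2+1-V\ge\sqrt{2(1-V)}\,|\gamma'|, \]
with equality on such orbits. So it suffices to show that the second variation of the action, with fixed endpoints and fixed time, takes a negative value along every complete orbit. We call such orbits unstable too.

\subsection{The two-complex}

Fix a smooth function $\kappa$ which vanishes on $(-\infty,0]$ and has $\kappa''>0$ on $(0,\infty)$. For small $\delta_0>0$, consider the convex surface
\[ \hat Q:=\Big\{x\in\R^3:\ \sum_j\kappa(|x_j|-\delta_0)=1\Big\}. \]
On $\{|x_j|\le\delta_0\}$ it is the product of an interval and a curve. Outside these three strips, its Gauss curvature $K$ is positive. We call the curves $\{x_j=0\}$ \emph{walls}, and put $Q:=\hat Q\cap\{x_1,x_2,x_3\ge0\}$.

Let $\psi$ be an even convex function with $\psi(0)=0$, $\psi''\ge\mu$ on $[0,2\delta_0]$ and $|\psi'|\le3\delta_0\mu$. Put $V_0:=\sum_j\psi(x_j)$. Then
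\[ \Delta V_0\ge\sum_j\psi''(x_j)|\nabla x_j|^2-C\delta_0\mu, \]
with $C$ independent of $\delta_0$. If $\delta_0$ is small, this is positive wherever some $|x_j|\le2\delta_0$. Taking $\mu$ small, we obtain
\begin{equation}\label{eq:base}
K+\Delta V_0>0,\qquad 0\le V_0\le1/4\qquad\text{on }\hat Q.
\end{equation}
We can moreover arrange that $\psi(x)=\omega^2x^2/2$ for $|x|\le\delta$, where $\omega$ is as large as we like and $\delta<\delta_0$ is small. We fix $\omega$ such that every side of $Q$ is longer than $100\pi/\omega$.

Every orbit of energy $1$ of $(\hat Q,V_0)$ is unstable. Indeed, sum the second variations of the fields $\phi E_1$ and $\phi E_2$, where $(E_1,E_2)$ is a parallel orthonormal frame. The result is
\[ \int\{2\phi'^2-(K|x'|^2+\Delta V_0)\phi^2\}\,dt, \]
which is negative for a suitable $\phi$ by \eqref{eq:base} and $|x'|\ge1$.

The join $\Gamma*\Gamma*\Gamma$ is a simply connected $2$-complex on which $\Gamma$ acts freely. Let $\cK$ be the quotient. We identify each face with $Q$, according to the three types of vertices. This defines a folding map $\cK\to Q$. Each edge lies in $N$ faces. Each vertex has a neighborhood which is the product of two stars with $N$ rays.

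\subsection{Junctions}

We thicken the star with $N$ rays as follows. Choose a metric $h$ on $\Sph^2$ containing $N$ disjoint \emph{caps}, each isometric to a ball of radius $2$ in the unit sphere. Let $h_0$ be the round metric. For any metric $h'$ on $\Sph^2$, put
\[ g[h']:=dr^2+r^2\big((1-\beta(r))h_0+\beta(r)h'\big)\qquad\text{on }\R^3, \]
where $\beta$ increases from $0$ near $r=0$ to $1$ for $r\ge1$. If $r\beta'$ is small, then $\nabla^2r^2\ge g[h']$ for all $h'$ in a given compact family. The \emph{junction} is $J:=(\R^3,g[h])$.

For $r\ge1$, the cone over each cap is flat. It has Euclidean coordinates $(s,\eta)\in\R\times\R^2$, where the $s$-axis passes through the center of the cap. We call the part $|\eta|\le s$ a \emph{leg}.

Let $\theta$ be the distance from the center of a cap. Smooth the function $\sin(\min\{\theta,\pi/2\})$ near $\theta=\pi/2$ to a function $\chi$, constant near $\theta=2$, such that
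\[ \chi'\ge0,\qquad\chi''+\chi\ge0,\qquad\chi+\chi'\cot\theta\ge0. \]
Extend $\chi$ as a constant outside the caps, and put $f:=\frac12r^2\chi^2$. For $r\ge1$, the function $f$ is convex, and it equals $\frac12|\eta|^2$ on the legs. Since $\chi^2+\chi'^2\ge1$, it also satisfies $|\nabla f|^2\ge2f$ there. Hence $v:=\frac12r^2-2f$ satisfies
\begin{equation}\label{eq:fv}
-\langle\nabla f,\nabla v\rangle\ge2f\quad\text{for }r\ge1,\qquad v=\tfrac12(s^2-|\eta|^2)\quad\text{on the legs}.
\end{equation}
This $v$ has no critical points and is unbounded above. So we can redefine it on $\{r<1\}$ to be a Morse function without local maxima, by the usual cancellation (\cite[Theorem~8.1]{Mi2}) followed by a dilation.

The legs can be permuted, and this is why the junction is taken three-dimensional. Let $\Psi_\lambda$ be an isotopy of $\Sph^2$, starting at the identity, such that $\Psi_1$ permutes the caps isometrically in a prescribed way. Put
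\begin{gather*}
h_\lambda:=(1-\lambda)h+\lambda\Psi_1^*h,\qquad\hat\Psi_\lambda(r,\vartheta):=(r,\Psi_{\lambda\beta(r)}\vartheta),\\
g_\lambda:=\hat\Psi_\lambda^*\,g[(\Psi_\lambda)_*h_\lambda],\qquad v_\lambda:=(1-\lambda)v+\lambda\hat\Psi_1^*v.
\end{gather*}
This \emph{braid} joins $(g[h],v)$ to its pull-back by $\hat\Psi_1$. The function $r^2$ is uniformly convex throughout. For $r\ge1$, we have $v_\lambda=v$ and $g_\lambda=dr^2+r^2h_\lambda$, with $h_\lambda=h$ on the caps.

Let $J_\ve$ be $J$ with all lengths multiplied by $\ve$, and let $v_\ve(y):=\ve^2v(y/\ve)$. On $\{r\ge\ve\}$ the metric and the functions $r,f,v_\ve$ do not depend on $\ve$.

\subsection{The thickening}

We associate a block to each cell of $\cK$:
\begin{itemize}
\item to a vertex, $J_\ve\times J_\ve\times\R^{n-6}$;
\item to an edge $e$ with arclength $z$, $e\times J_\ve\times\R^{n-4}$;
\item to a face, a Euclidean vector bundle of rank $n-2$ over $Q$, with the metric defined by a metric connection.
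\end{itemize}
We write $y$ for a junction coordinate, and $\eta$ also for the Euclidean fiber coordinate of any block. We keep only the part where $f$ and $|\eta|$ are much smaller than $\delta^2$ and $\delta$, respectively. There, all points of $J_\ve$ with $r\ge\delta/4$ lie in the legs. We cut the legs at $s=\delta$, and remove the $\delta/2$-neighborhood of the boundary from each edge and each face.

The blocks are glued isometrically along the parts $\delta/2<s<\delta$ of the legs, following the incidences of $\cK$. Under the gluing, $s$ becomes the distance from the vertex or from the wall, and $\eta\in\R^2$ becomes part of the fiber coordinate. The labelings of the legs at the two ends of an edge differ by a permutation. We compensate for it by inserting a braid. That is, we use $dz^2+g_{\lambda(z)}$ and $v_{\lambda(z)}$, scaled by $\ve$, where $\lambda$ goes from $0$ to $1$ in a short interval within the first quarter of the edge and away from its end.

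The remaining choices are dictated by $M$. Take a map $\iota:\cK\to M$ inducing an isomorphism of fundamental groups. Along each edge we are free to reflect the factor $\R^{n-4}$. So we can make the tangent bundle over the $1$-skeleton isomorphic to $\iota^*TM$. The legs around a face then form an orientable flat bundle over a collar of the boundary of that face. We extend this bundle and its connection over the face. The obstruction to extending the isomorphism lies in $\pi_1(SO(n))$, and $\pi_1(SO(n-2))\to\pi_1(SO(n))$ is onto. So we can choose the extensions such that the tangent bundle over $\cK$ is isomorphic to $\iota^*TM$.

On each block, let $V$ be the sum of the following terms: $V_0$ evaluated on the cell, the term $-\frac12\omega^2|\eta|^2$, and one term $\omega^2v_\ve(y)$ for each junction factor. These definitions agree on the overlaps by \eqref{eq:fv}. At the midpoint $z_e$ of each edge we add to $V$ a \emph{lens}
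\begin{equation}\label{eq:lens}
\ve^2\,b_\tau(z-z_e)\,w(y/\ve),\qquad w=\Theta\circ v.
\end{equation}
Here $b_\tau$ is a standard mollifier of width $\tau$. The function $\Theta$ is bounded and non-decreasing, has bounded derivative, and vanishes for large arguments. We choose $\Theta$ and $\tau$, independently of $\ve$, in Step~4 below. The first three steps are valid for any choice.

\subsection{Proof of Theorem~\ref{th:core}}

\textit{Step 1: Convexity.}
Fix $C_1>\max_{r\le1}f$. Let $G$ be a smooth convex function which vanishes exactly on $(-\infty,C_1]$ and has $G'=1$ for large arguments. Put $G_\ve(f):=\ve^2G(f/\ve^2)$. This is a smooth convex function on $J_\ve$.

It remains convex in a braid. Indeed, where $G_\ve(f)\ne0$ and the metric depends on $z$, the function $f$ is a multiple of $r^2$ and the metric is $dz^2+dr^2+r^2h_{\lambda(z)}$. By \eqref{eq:fv} and $\Theta'\ge0$, every orbit satisfies
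\begin{equation}\label{eq:G}
\big[G_\ve(f(y))\big]''\ge2\omega^2G_\ve(f(y)).
\end{equation}

In the legs, interpolate from $G_\ve(f)$ to $f$ by a fixed cut-off in $s\in[\delta/3,\delta/2]$. The difference of these two functions is $O(\ve)$ in $C^1$. On each block, let $\hat f$ be the sum of $\frac12|\eta|^2$ and of the interpolated functions of the junction factors. On a face, the equation of motion in the fiber is $D_t^2\eta=\omega^2\eta$. Hence, along all orbits of energy $1$,
\[ \hat f''\ge2\omega^2\hat f-O(\ve). \]

Fix a small $c_0>0$ and put $W_\ve:=\{\hat f\le c_0\}$. For small $\ve$, we have $V<1$ on $W_\ve$, and the boundary is strictly convex for the Jacobi metric. By the maximum principle, $\hat f=O(\ve)$ on every complete orbit in $W_\ve$.

The blocks cut $W_\ve$ into star-shaped pieces over the cells. These form a handle decomposition with spine $\cK$. By Hirsch's theorem for open manifolds (see \cite{EM}), the bundle isomorphism constructed above gives an immersion $W_\ve\to M$ homotopic to $\iota$ on $\cK$. Since $n\ge6$, a generic immersion is injective near the $2$-dimensional spine. Compressing $W_\ve$ toward the spine, we obtain the required embedding.

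It remains to show that, for small $\ve$, all complete orbits are unstable. Let $\gamma_\ve$ be complete orbits in $W_\ve$, with $\ve\to0$. We show that they are unstable along a subsequence.

\medskip\noindent
\textit{Step 2: Crossing a wall.}
Since $\hat f\to0$, there are $r_\ve\to0$ with the following property. Whenever a junction coordinate $y$ of $\gamma_\ve$ satisfies $r(y)\ge r_\ve$, it lies in a leg, outside the support of the lens. There $s''=-\omega^2s$ and $\eta''=\omega^2\eta$. Near the $j$-th wall, let $y$ be the corresponding junction coordinate, and put
\[ E_j:=\tfrac12|y'|^2+\omega^2v_\ve(y). \]
The equations of motion show that $E_j'$ and, on an edge block, $z''+V_0'(z)$ are bounded uniformly in $\ve$ and vanish where $r\ge r_\ve$. They also give
\[ (r^2)''\ge|y'|^2-Cr. \]

Suppose that $r\to0$ and $E_j\to e>0$ at a time $t_0$. Then $r^2$ is uniformly convex on a fixed interval around $t_0$. So the orbit spends only time $O(r_\ve)$ in $\{r\le r_\ve\}$. Before and after this it is in a leg, where $\eta\to0$ and hence $\eta'\to0$. It follows that
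\[ s(t)\to\frac{\sqrt{2e}}{\omega}\,|\sin\omega(t-t_0)|. \]
Thus, in the limit, the projection of $\gamma_\ve$ to $Q$ is reflected in the wall. At a vertex this argument applies to the two factors separately.

Fix $e_0\in(0,1/8)$ so small that $E_j\le e_0$ implies $r<\delta/4$. The fiber velocities in a vertex block tend to zero, and the total energy is $1$. So $\gamma_\ve$ cannot satisfy $E_j<e_0$ for two walls at once. By connectedness, there are two cases. Either at some time it satisfies $E_j<e_0$ for no $j$, or it satisfies $E_j<e_0$ for one $j$ at all times.

\medskip\noindent
\textit{Step 3: The first case.}
Take that time as the origin. By Step~2, the projections subconverge to a billiard trajectory in $Q$. It unfolds to an orbit $x(t)$ of energy $1$ on $\hat Q$ which is not contained in a wall, and therefore crosses the walls transversally. Away from the crossing times, the orbits $\gamma_\ve$ converge smoothly to the zero section over this trajectory.

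Choose a compactly supported field along $x$ with negative second variation. Near a time $t_0$ at which $x$ crosses the $j$-th wall, the $j$-th component of the field is $a(t)x_j'(t)$. After an $H^1$-small change of the field, $a$ is constant near $t_0$. So we can realize the field by a variation $x^\sigma$ with $x_j^\sigma(t)=x_j(t+\sigma a)$ near $t_0$.

We lift this variation to $\gamma_\ve$. Near $t_0$, replace $y(t)$ by $y(t+\sigma a)$, vary $z$ by the same amount as for $x$, and keep the fiber coordinate. If $x(t_0)$ is a vertex, shift each of the two junction coordinates by its own constant. Away from the crossings, use a cut-off to join these to variations converging smoothly to $x^\sigma$.

Let $[t_1,t_2]$ be a small interval around $t_0$, and let $\cL_\ve(z,y,y')$ be the part of the Lagrangian involving $y$. Its contribution to the action is
\[ \int_{t_1+\sigma a}^{t_2+\sigma a}\cL_\ve\big(z^\sigma(t-\sigma a),y(t),y'(t)\big)\,dt. \]
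The first two $z$-derivatives of $\cL_\ve$ are bounded and vanish for $r\ge r_\ve$, and $z''$ is bounded. Hence the second $\sigma$-derivative consists of boundary terms, up to an error $O(r_\ve)$. The boundary terms are evaluated in the legs, and converge to the corresponding terms for $x_j$. All the other terms of the action converge as well. So the second variation of $\gamma_\ve$ converges to that of $x$, which is negative.

\medskip\noindent
\textit{Step 4: The second case.}
Now \eqref{eq:G} holds on all of $\R$ for the junction coordinate of the $j$-th wall. So the bounded function $G_\ve(f(y))$ vanishes identically. Rescale $y$ by $1/\ve$; it then stays in $\{f\le C_1\}\subset J$. By Step~2, applied to the other walls, $\gamma_\ve$ runs through whole edges, with $1\le|z'|\le2$. On the middle half of an edge, $y$ is an orbit of the Lagrangian
\begin{equation}\label{eq:J}
\tfrac12|y'|^2-\omega^2v(y)-b_\tau(z(t)-z_e)\,w(y)
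\end{equation}
on $J$. It suffices to show that this orbit is unstable, since we may vary $y$ alone.

Before it reaches the lens, $y$ is an orbit of $\frac12|y'|^2-\omega^2v$ for a time longer than $2\pi/\omega$. We claim that there is $R$, independent of the lens, such that every such orbit in $\{f\le C_1\}$ with energy $E\ge R$ is unstable. Otherwise, take a sequence of counterexamples with $E\to\infty$, and rescale lengths by $E^{-1/2}$. Steps~2 and~3 apply, with $(\hat Q,V_0)$ replaced by $(\R,\omega^2x^2/2)$. The limit is a harmonic oscillation, which is unstable on intervals longer than $\pi/\omega$. This contradiction proves the claim.

So we may assume that $y$ reaches the lens with bounded speed, inside the compact set
\[ Z:=\{f\le C_1,\ \omega^2v\le R\}. \]
Let $A$ be a large constant. At each critical point of $v$, the Hessian has a positive eigenvalue. By compactness, for large $B$ the largest eigenvalue of $\nabla^2v+B\,dv\otimes dv$ exceeds $A|\nabla v|$ everywhere on $Z$. Let $w$ be, near $Z$, a large multiple of $e^{Bv}$ minus a constant. Then at every point of $Z$ there is a unit vector $\xi$ with
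\begin{equation}\label{eq:w}
\nabla^2w(\xi,\xi)\ge A(1+|\nabla w|).
\end{equation}

As $\tau\to0$, the orbits of \eqref{eq:J} subconverge to orbits which receive an impulse $-c\nabla w(y_0)$ at a point $y_0\in Z$, with $c\in[1/2,1]$. Put $\Omega:=1+|\nabla w(y_0)|$. Since $v$ is bounded below on $\{f\le C_1\}$, the speed is $O(\Omega)$ before and after the impulse. Transport the vector $\xi$ of \eqref{eq:w} parallelly along the orbit. Multiply it by the tent function of height $1$ and half-width $1/(\omega\Omega)$ centered at the impulse. The curvature of $J$ and $\nabla^2v$ are bounded. So the second variation of this field is at most
\[ C'\Omega-\tfrac12A\Omega, \]
where $C'$ depends only on $J$, $v$, $C_1$, $\omega$ and $R$. We choose $A>2C'$, then $w$, and then, by compactness, $\tau$ so small that all the orbits in question are unstable. None of these choices depends on $\ve$. This completes the proof of Theorem~\ref{th:core}. \qed

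\section{A converse of the Bonnet--Myers theorem}

\begin{theorem}[Converse of the Bonnet--Myers theorem]\label{th:main}
Let $M$ be a closed connected manifold of dimension $n\ge2$. Consider the following conditions:
\begin{enumerate}[{\rm(I)}]
\item $\pi_1(M)$ is finite;
\item $M$ has a Riemannian metric all of whose geodesics have conjugate points;
\item there are a Hamiltonian $\bH$ and $c>0$ such that $\Ric^{\bH}>0$ on $\{\bH=c\}$.
\end{enumerate}
Then {\rm(II)} implies {\rm(III)}, and {\rm(III)} implies {\rm(I)}. If $n\ne4,5$, the three conditions are equivalent. In every dimension, they all hold if $M$ has a handle decomposition without $1$-handles.
\end{theorem}

\begin{proof}
For $n=2$, instability and Ricci-instability coincide. So (II) implies (III) by Theorem~\ref{th:up} and Proposition~\ref{pr:H}, and (III) implies (I) by Proposition~\ref{pr:Myers}. If $M$ has no $1$-handles, then (II) follows by applying Proposition~\ref{pr:handle} repeatedly, starting from a ball.

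Assume (I). For $n\le3$, the manifold $M$ is a spherical space form (by \cite{Pe} if $n=3$), so (II) holds. Let $n\ge6$. Take $W$ from Theorem~\ref{th:core}, and let $X$ be the closure of $M\setminus W$. The spine of $W$ has codimension at least three. Hence $\del W$ and $X$ are connected, and $\pi_1(\del W)\to\pi_1(X)$ is an isomorphism. If a compact pair $(X^n,\del_-X)$ is $r$-connected with $r\le n-4$, then $X$ is built on $\del_-X$ from handles of index greater than $r$ (\cite{Wa}). We apply this with $r=1$. Thus $M$ is obtained from $W$ by attaching handles of index at least two, and Proposition~\ref{pr:handle} gives (II).
\end{proof}

\begin{example}
Each of the following manifolds satisfies (II) and (III).

(a) All closed simply connected manifolds of dimension $n\ge5$. For $n=5$, the $1$-handles are removed by \cite{Wa}. These manifolds include Hitchin's exotic spheres \cite{Hi}, which have no metric of positive scalar curvature.

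(b) The $K3$ surface, and more generally all smooth hypersurfaces in $\mathbb{CP}^3$, since they need no $1$-handles (see \cite{HKK}).

(c) All closed manifolds of dimension $n\ge6$ with fundamental group $(\Z/2)^r$. When $r$ is large compared with $n$, they have no Riemannian metric of non-negative Ricci curvature (\cite{KW}).
\end{example}

\begin{remark}
(a) In every dimension, our results show that (III) is equivalent to the existence of a Finsler metric without stable geodesics. We do not know whether (I) implies (III) for $n=4,5$. The restriction $n\ge6$ in Theorem~\ref{th:core} comes from the product of two three-dimensional junctions at a vertex.

(b) The Hamiltonian of Proposition~\ref{pr:H} moves along geodesics at a non-constant speed, and so it is not a function of $F^*$. Whether the manifolds in the example carry Finsler metrics of positive Ricci curvature is not settled here.
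\end{remark}

{\small
\begin{thebibliography}{HKK}
\bibitem[ACZ]{ACZ} A.~Agrachev, N.~Chtcherbakova and I.~Zelenko, On curvatures and focal points of dynamical Lagrangian distributions and their reductions by first integrals, J.\ Dyn.\ Control Syst.\ {\bf 11} (2005).
\bibitem[AG]{AG} A.~Agrachev and R.~Gamkrelidze, Feedback-invariant optimal control theory and differential geometry.~I. Regular extremals, J.\ Dyn.\ Control Syst.\ {\bf 3} (1997).
\bibitem[BH]{BH} C.~B\"ar and B.~Hanke, Local flexibility for open partial differential relations, Comm.\ Pure Appl.\ Math.\ {\bf 75} (2022).
\bibitem[BC]{BC} C.~Bonatti and S.~Crovisier, R\'ecurrence et g\'en\'ericit\'e, Invent.\ Math.\ {\bf 158} (2004).
\bibitem[EM]{EM} Y.~Eliashberg and N.~Mishachev, Introduction to the $h$-principle, Amer.\ Math.\ Soc., 2002.
\bibitem[HKK]{HKK} J.~Harer, A.~Kas and R.~Kirby, Handlebody decompositions of complex surfaces, Mem.\ Amer.\ Math.\ Soc.\ {\bf 62} (1986).
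\bibitem[Hi]{Hi} N.~Hitchin, Harmonic spinors, Adv.\ Math.\ {\bf 14} (1974).
\bibitem[KW]{KW} V.~Kapovitch and B.~Wilking, Structure of fundamental groups of manifolds with Ricci curvature bounded below, arXiv:1105.5955.
\bibitem[LM]{LM} H.~B.~Lawson and M.-L.~Michelsohn, Embedding and surrounding with positive mean curvature, Invent.\ Math.\ {\bf 77} (1984).
\bibitem[Le]{Le} P.~W.~Y.~Lee, Displacement interpolations from a Hamiltonian point of view, J.\ Funct.\ Anal.\ {\bf 265} (2013).
\bibitem[Li]{Li} W.-Q.~Li,Positive Bakry--\'Emery Ricci curvature on homotopy spheres, arXiv:2608.24394.
\bibitem[Lic]{Lic} A.~Lichnerowicz, Spineurs harmoniques, C.\ R.\ Acad.\ Sci.\ Paris {\bf 257} (1963).
\bibitem[Mi1]{Mi1} J.~Milnor, Construction of universal bundles.~II, Ann.\ of Math.\ {\bf 63} (1956).
\bibitem[Mi2]{Mi2} J.~Milnor, Lectures on the $h$-cobordism theorem, Princeton Univ.\ Press, 1965.
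\bibitem[Oh]{Oh} S.~Ohta, On the curvature and heat flow on Hamiltonian systems, arXiv:1308.5746.
\bibitem[Pe]{Pe} G.~Perelman, Ricci flow with surgery on three-manifolds, arXiv:math/0303109; Finite extinction time for the solutions to the Ricci flow on certain three-manifolds, arXiv:math/0307245.
\bibitem[RaT]{RaT} H.-B.~Rademacher and I.~Taimanov, The second closed geodesic, the fundamental group, and generic Finsler metrics, Math.\ Z.\ {\bf 302} (2022).
\bibitem[RT]{RT} P.~Reiser and F.~Tripaldi, Surgery and positive Bakry--\'Emery Ricci curvature, arXiv:2410.18859.
\bibitem[Ro]{Ro} R.~C.~Robinson, Generic properties of conservative systems, Amer.\ J.\ Math.\ {\bf 92} (1970).
\bibitem[Wa]{Wa} C.~T.~C.~Wall, Geometrical connectivity.~I, J.\ London Math.\ Soc.\ (2) {\bf 3} (1971).
\end{thebibliography}
}

\end{document}
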